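\documentclass[10pt,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{clrscode3e}

\newcommand{\opt}{\ensuremath{\mathrm{OPT}}}
\newcommand{\val}{\ensuremath{\mathrm{val}}}
\newcommand{\Inf}{\ensuremath{\mathrm{Inf}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tot}[1]{\langle #1\rangle}

\begin{document}
\mainmatter
\title{Tight Approximation Bounds for\\ the Max-Buying Problem with Limited Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the Max-Buying Problem with Limited Supply, a seller who holds $C_i$ copies of each item~$i$ posts one price per item and sells to unit-demand bidders so as to maximize profit. Fernandes and Schouery gave an $e/(e-1)$-approximation for this problem, and a $(2+\varepsilon)$-approximation for the Price Ladder variant, in which the order of the prices is prescribed. We improve both results. For the first problem we give a deterministic algorithm with ratio $e/(e-1)-\Omega(\log\log C/\log C)$, where $C=\max_i C_i$. The order of this gain matches the integrality gap of the underlying linear program and is Unique-Games-hard to improve. A constant gain is NP-hard, even with unlimited supply. For the Price Ladder variant we give a $(1+\varepsilon)$-approximation whose running time is $2^{O(\varepsilon^{-2}\log^2(1/\varepsilon))}$ times a fixed polynomial.
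\end{abstract}

\section{Introduction}

A seller with several products cannot price them one at a time. The products compete for the same customers, so a discount on one may take buyers away from another. When stocks are finite, the seller must also decide which customers each product should serve.

Rusmevichientong et al.~\cite{RVG} proposed to choose prices directly from data on individual customers. In their setting there are $n$ items and $m$ bidders. Bidder~$b$ is willing to pay up to $v_{ib}$ for item~$i$, and wants a single item. In the \textbf{Max-Buying Problem}, each bidder takes the most expensive item that she can afford. Under \textbf{limited supply}, item~$i$ can be sold only $C_i$ times. A \textbf{price ladder} requires the prices to satisfy $p_1\ge\dots\ge p_n$. An instance has \textbf{uniform budgets} if the non-zero valuations of each bidder are all equal.

For unlimited supply, Aggarwal et al.~\cite{AFMZ} obtained an $e/(e-1)$-approximation and a hardness bound of $16/15$. With a price ladder, they obtained a polynomial-time approximation scheme (PTAS) for unlimited supply and a $4$-approximation for limited supply. Briest and Krysta~\cite{BK} proved that the price ladder problem is strongly NP-hard, and reached ratio~$2$ for limited supply without a ladder.

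The best ratios we know of for limited supply are due to Fernandes and Schouery~\cite{FS}. They reached $e/(e-1)$ by rounding a configuration linear program independently for each item, and $2+\varepsilon$ under a price ladder by dynamic programming. They asked whether $e/(e-1)$ can be beaten, and whether the price ladder variant has a PTAS or is APX-hard.

The ratio $e/(e-1)$ is a familiar barrier in allocation problems. Khot et al.~\cite{KLMM} proved that it is NP-hard to beat for welfare maximization with submodular utilities. Feige and Vondr\'ak~\cite{FV} beat it by a constant when demand queries are available, and also for the Generalized Assignment Problem. Their theorems do not cover our problem, because the revenue that an item can draw from a set of bidders at a single price is neither submodular nor of knapsack type.

\subsection{Our Results}

Let $C=\max_i C_i$, and write
\[
\rho=1-\frac1e \qquad\text{and}\qquad \lambda(C)=\frac{\ln\ln(16C)}{\ln(16C)}.
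\]
Our first algorithm is deterministic and earns at least $(\rho+c\,\lambda(C))\,\opt$, where $c>0$ is an absolute constant (Theorem~\ref{thm:main}). This is a constant improvement over $e/(e-1)$ when supplies are bounded, and an improvement of $\Omega(\log\log m/\log m)$ on all instances, including those with unlimited supply. The constant $c$ given by our proof is very small, and we have not tried to optimize it. We use the linear program of~\cite{FS}, and we take from~\cite{FV} the idea of drawing two configurations instead of one. The new ingredient is a way of pairing configurations according to their prices.

We then show that the dependence on $C$ is the right one. It is NP-hard to guarantee $(\rho+\varepsilon)\,\opt$ for any fixed $\varepsilon>0$, even with unlimited supply and uniform budgets (Theorem~\ref{thm:np}). This raises the hardness bound from $16/15$ to $e/(e-1)$. For supplies at most~$C$, the linear program cannot certify more than $\rho+O(\lambda(C))$, and doing better by any method is Unique-Games-hard (Theorem~\ref{thm:tight}). A proof of the Unique Games Conjecture was announced in 2026~\cite{UG}, and it turns the last statement into NP-hardness. None of our other results depends on it.

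For the price ladder variant we lower the ratio from $2+\varepsilon$ to $1+\varepsilon$, with a running time whose exponent does not depend on~$\varepsilon$ (Theorem~\ref{thm:ladder}). Aggarwal et al.~\cite{AFMZ} showed that a fixed pricing loses at most half of its revenue when the bidders arrive online in an arbitrary order. So the competitive ratio for the online problem with a price ladder drops from $4+\varepsilon$ to $2+\varepsilon$.

Section~\ref{sec:model} fixes the notation. Section~\ref{sec:alg} contains the first algorithm, Sect.~\ref{sec:lower} the lower bounds, and Sect.~\ref{sec:ladder} the approximation scheme. Section~\ref{sec:final} lists some open questions. Two reductions are deferred to Appendix~\ref{app:proofs}, and the derandomization to Appendix~\ref{app:derand}.

\section{Model and Notation}\label{sec:model}

Let $I=\{1,\dots,n\}$ be the items and let $B$ be a set of $m$ bidders. An instance consists of non-negative integer valuations $v_{ib}$ and positive integer supplies $C_i$. We may assume that $C_i\le m$. Item~$i$ is \emph{feasible} for $b$ at price $p$ if $p\le v_{ib}$.

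\begin{definition}
A solution of the \emph{Max-Buying-Limited Problem} gives each item~$i$ a rational price $p_i\ge0$ and sells it to at most $C_i$ bidders for whom it is feasible, with no bidder buying twice. Its \emph{profit} is the total amount paid, and the goal is to maximize it.
\end{definition}

\begin{definition}
The \emph{Max-Buying-PL-Limited Problem} is the same problem with the additional constraint $p_1\ge\dots\ge p_n$.
\end{definition}

These are the problems studied in~\cite{FS}. In both, $\opt$ denotes the maximum profit. Once the prices are fixed, a best allocation is a maximum weight bipartite matching between bidders and copies of items. In such an allocation, no bidder can afford an unsold copy that costs more than what she pays.

We write $\one[\cdot]$ for the indicator of a condition and $\chi_S$ for the characteristic vector of a set $S\subseteq B$. We often use the inequalities
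\begin{equation}\label{eq:basic}
1-e^{-z}\ge\rho z\quad(0\le z\le1),\qquad\quad 1-(1-1/k)^k\le\rho+1/k\quad(k\ge2).
\end{equation}
The first follows from concavity and the second from $(1-1/k)^{k-1}\ge1/e$.

\section{A Better Algorithm for Limited Supply}\label{sec:alg}

We start from the relaxation of Fernandes and Schouery.

\begin{definition}
A \emph{star} of item~$i$ is a set $S\subseteq B$ with $|S|\le C_i$. Its \emph{price} is $P_{(i,S)}=\min_{b\in S}v_{ib}$, or $0$ if $S$ is empty. Its \emph{value} is $P_{(i,S)}|S|$.
\end{definition}

The relaxation has a variable $x_{(i,S)}\ge0$ for each star:
\[
\begin{array}{lll}
\mathrm{(LP)}\quad&\text{maximize}\quad&\sum_{i,S}P_{(i,S)}|S|\,x_{(i,S)}\\[1ex]
&\text{subject to}&\sum_S x_{(i,S)}=1\quad\text{for all }i\in I,\\[1ex]
&&\sum_i\sum_{S\ni b}x_{(i,S)}\le1\quad\text{for all }b\in B.
\end{array}
\]
Its optimum $W$ is at least $\opt$, and an optimal solution $x$, given as a list of its non-zero entries, can be computed in polynomial time~\cite[Lemma~1]{FS}. Fix such an $x$ and assume that $W>0$. Let $S_i$ be a random star of~$i$ drawn according to~$x$, let $P_i$ be its price, and let $W_i=\E[P_i|S_i|]$. Then $W=\sum_iW_i$.

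We will round $x$ in four ways and keep the best outcome. The following notion describes all four.

\begin{definition}
An \emph{offer} of item~$i$ is a pair $(p,y)$ with $p\ge0$ and $y\in\{0,\frac12,1\}^B$, such that $\sum_by_b\le C_i$ and $p\le v_{ib}$ whenever $y_b>0$. A \emph{scheme} draws a random offer $(p_i,y_i)$ for each item~$i$, independently of the other items.
\end{definition}

For a function $g(b,t)$ of a bidder $b$ and a threshold $t>0$, let
\[
\tot{g}=\sum_{b\in B}\int_0^\infty g(b,t)\,dt.
\]
We usually omit the arguments $b$ and $t$. Given a scheme, let $Y_i(b,t)=y_{ib}\,\one[p_i\ge t]$. The \emph{value} of the scheme is $\Phi=\tot{\E\min\{1,\sum_iY_i\}}$. The next lemma is proved in Appendix~\ref{app:derand}.

\begin{lemma}\label{lem:derand}
Given a scheme as an explicit list of rational offers and probabilities, one can find a solution of profit at least $\Phi$ in deterministic polynomial time.
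\end{lemma}

To estimate $\Phi$ we use a standard comparison with Poisson variables.

\begin{lemma}\label{lem:poisson}
Let $\mu=\sum_i\E Y_i$ and $s=\frac12\sum_i\Prob(Y_i=\frac12)$. Then
\[
\E\min\Big\{1,\sum_iY_i\Big\}\ge1-e^{-\mu-s}(1+s).
\]
\end{lemma}
\begin{proof}
For $a\ge0$, the function $\phi(y)=\min\{1,a+y\}-\min\{1,a\}$ is subadditive on $[0,\infty)$ and vanishes at $0$. So if $Y_i'$ is the sum of a $\mathrm{Poisson}(1)$ number of independent copies of $Y_i$, then $\E\phi(Y_i')\le\E\phi(Y_i)$. Hence replacing the variables $Y_i$ by $Y_i'$, one at a time, does not increase the expectation. After all replacements, the numbers of summands equal to $1$ and to $\frac12$ are independent Poisson variables with means $\mu-s$ and $2s$. The sum is then $0$ with probability $e^{-\mu-s}$, is $\frac12$ with probability $2se^{-\mu-s}$, and is at least $1$ otherwise.\qed
\end{proof}

The \emph{basic scheme} offers $(P_i,\chi_{S_i})$; this is the rounding of~\cite{FS}. Let
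\[
z_i(b,t)=\Prob(b\in S_i,\ P_i\ge t)\qquad\text{and}\qquad z=\sum_iz_i.
\]
Then $0\le z\le1$ and $\tot z=W$. Define
\[
D=\tot{z(1-z)}\qquad\text{and}\qquad Q=\Big\langle\sum_iz_i^2\Big\rangle.
\]
Roughly, $D$ is small when each bidder is fully covered by stars of nearly the same price, and $Q$ is small when these stars are spread over many items. The basic scheme already beats $\rho$ unless both are small.

\begin{lemma}\label{lem:basic}
The basic scheme has value at least $\rho W+(D+Q)/7$.
\end{lemma}
\begin{proof}
Let $q=\sum_iz_i^2\le1$. Since $1-u\le e^{-u-u^2/2}$ for $u\in[0,1]$,
\[
\E\min\Big\{1,\sum_iY_i\Big\}=1-\prod_i(1-z_i)\ge(1-e^{-z})+e^{-z}(1-e^{-q/2}).
\]
The function $1-e^{-z}-\rho z-z(1-z)/(2e)$ is concave on $[0,1]$ and vanishes at both ends. So the first term is at least $\rho z+z(1-z)/7$. The second term is at least $e^{-1}(1-e^{-1/2})q\ge q/7$. Now apply $\tot\cdot$.\qed
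\end{proof}

Call a star of~$i$ \emph{heavy} if its value exceeds $2W_i$. The \emph{contribution} of a collection of stars is the sum of their terms in the objective function of (LP). Let $H$ be the contribution of all heavy stars. By Markov's inequality, $S_i$ is heavy with probability at most $\frac12$. The \emph{heavy scheme} offers each heavy star, at its price, with twice its probability in~$x$, and offers the empty star otherwise.

\begin{lemma}\label{lem:heavy}
The heavy scheme has value at least $(1-e^{-2})H$.
\end{lemma}
\begin{proof}
Let $h\le z\le 1$ be the part of $z$ that comes from heavy stars, so that $\tot h=H$. Lemma~\ref{lem:poisson} applies with $\mu=2h$ and $s=0$, and $1-e^{-2h}\ge(1-e^{-2})h$.\qed
\end{proof}

The other two schemes combine two stars of the same item. Let
\[
\beta=2^{-11},\qquad\eta=2^{-18},
\]
and let $k$ be the least integer such that $k\ge2^{28}$ and $k^k\ge(16C)^{192}$. Thus $k=O(1/\lambda(C))$.

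Consider an item~$i$ with $W_i>0$. Call a star in the support of $x$ \emph{typical} if its value lies in $[W_i/8,\,2W_i]$. Its price then lies in $[W_i/(8C_i),\,2W_i]$. Arrange the typical stars of~$i$ along a line in non-decreasing order of price, giving $S$ an interval of length $x_{(i,S)}$. Starting from the cheap end, cut the line into \emph{triples} of length $3/k$, leaving a remainder shorter than $3/k$. Cut each triple into a \emph{lower}, a \emph{middle} and an \emph{upper slice} of length $1/k$.

A star that is cut is regarded as several copies that share its probability. To \emph{draw from a slice} is to draw $S_i$ conditioned on lying in that slice. Each slice contributes between $W_i/(8k)$ and $2W_i/k$. The \emph{spread} of a slice or of a triple is its largest price divided by its smallest price.

\begin{definition}
A triple of item~$i$ is \emph{narrow} if its middle slice has spread at most $1+\eta$. It is \emph{wide} if it is not narrow, its spread is at most $k$, and each of its stars has at most $C_i/2$ bidders.
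\end{definition}

Over all items, let $N$ be the contribution of the middle slices of narrow triples, and let $Z$ be the contribution of the upper slices of wide triples. The next lemma is the only place where the size of the supplies matters.

\begin{lemma}\label{lem:count}
If $H\le3W/4$, then $\max\{N,Z\}\ge\beta W$.
\end{lemma}
\begin{proof}
The stars of~$i$ with value below $W_i/8$ contribute at most $W_i/8$. So the typical stars contribute at least $W-3W/4-W/8=W/8$.

Fix an item~$i$. If several of its triples have all their prices in an interval $[a,a']$, then the product of their spreads is at most $a'/a$. Hence at most $\log_k(16C)\le k/192$ triples have spread above $k$.

A typical star with more than $C_i/2$ bidders has price below $4W_i/C_i$. Consider the triples that contain such a star and are not narrow. Each has spread above $1+\eta$, and all but the last have all their prices in $[W_i/(8C_i),\,4W_i/C_i]$. So there are at most $1+\ln32/\ln(1+\eta)\le1+4/\eta$ of them.

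Since $2+4/\eta\le k/192$, the remainder and the triples that are neither narrow nor wide make up at most $k/96$ pieces. Each piece contributes at most $6W_i/k$, for a total of at most $W_i/16$. Therefore the narrow and wide triples contribute at least $W/16$. A slice accounts for at least $1/(1+16+16)$ of the contribution of its triple, so $N+Z\ge W/528\ge2\beta W$.\qed
\end{proof}

The stars of a wide triple leave half of the copies unused, and the \emph{wide scheme} offers those copies to more bidders. It first draws $S_i$. If $S_i$ lies in the lower slice of a wide triple, it draws $S'$ independently from the upper slice of that triple and offers $(P_i,\chi_{S_i\cup S'})$. This is an offer because $|S_i\cup S'|\le C_i$ and the price of $S'$ is at least $P_i$. In all other cases it offers $(P_i,\chi_{S_i})$.

\begin{lemma}\label{lem:wide}
The wide scheme has value at least $\rho W+\frac15\,(Z/k-2D/\eta)$.
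\end{lemma}
\begin{proof}
In the sums below, $T$ ranges over the wide triples of all items. The stars $S$ and $S'$ are drawn independently from the lower and upper slices of $T$, and $P$ and $P'$ are their prices. Note that $(1+\eta)P\le P'\le kP$. In Lemma~\ref{lem:poisson} we have $s=0$ and $\mu=z+a$, where
\[
a(b,t)=\frac1k\sum_T\Prob(b\in S'\setminus S,\ P\ge t).
\]
The event above implies that $b\in S'$ and $P'\ge t$. The upper slices are disjoint and have probability $1/k$ each, so $a\le z\le1$. By~\eqref{eq:basic},
\[
1-e^{-z-a}=(1-e^{-z})+e^{-z}(1-e^{-a})\ge\rho z+\frac\rho e\,a\ge\rho z+\frac a5.
\]
It remains to bound
\begin{equation}\label{eq:added}
\tot a=\frac1k\sum_T\E\big[P\,|S'|\big]-\frac1k\sum_T\E\big[P\,|S\cap S'|\big].
\end{equation}
The first term is at least $Z/k$, because $P\ge P'/k$. For the second term, let
\[
o(b,t)=\frac1k\sum_T\Prob(b\in S\cap S',\ P<t\le P').
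\]
Looking only at the upper slices gives $o\le z$. Looking only at the lower slices gives $o\le\sum_i\Prob(b\in S_i,\ P_i<t)\le1-z$, by the constraint of (LP) for~$b$. Hence $o\le2z(1-z)$. Since $P\le(P'-P)/\eta$, the term subtracted in~\eqref{eq:added} is at most $\tot o/\eta\le2D/\eta$.\qed
\end{proof}

A narrow triple may have no unused copies, but the stars of its middle slice can share a price at little cost. The \emph{narrow scheme} first draws $S_i$. If $S_i$ lies in the middle slice $M$ of a narrow triple, it draws $S'$ independently from $M$ and offers $(p_M,\frac12\chi_{S_i}+\frac12\chi_{S'})$, where $p_M$ is the smallest price in $M$. In all other cases it offers $(P_i,\chi_{S_i})$.

\begin{lemma}\label{lem:narrow}
If $kQ+D\le N/4$, then the narrow scheme has value at least $\rho W-\eta N+N^2/(60W)$.
\end{lemma}
\begin{proof}
Let $M$ range over the middle slices of narrow triples, and let $f_M(b)$ be the probability that a star drawn from $M$ contains $b$. Every price $P$ in $M$ satisfies $(1-\eta)P\le p_M\le P$, so
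\begin{equation}\label{eq:first}
\frac1k\sum_Mp_M\sum_bf_M(b)\ge(1-\eta)N.
\end{equation}
Take $\mu$ and $s$ as in Lemma~\ref{lem:poisson}. A slice $M$ of item~$i$ adds $f_M(b)\one[p_M\ge t]/k$ to $\mu$, which is no more than it adds to $z_i$. Thus $\mu\le z$, and $\tot\mu\ge W-\eta N$ by~\eqref{eq:first}. Also, $z_i^2$ is at least the sum of the squares of these amounts over the slices $M$ of~$i$, so
\begin{equation}\label{eq:second}
\frac1{k^2}\sum_Mp_M\sum_bf_M(b)^2\le Q.
\end{equation}
Two independent stars from $M$ disagree on $b$ with probability $2f_M(b)(1-f_M(b))$. Hence
\[
s=\frac1k\sum_Mf_M(b)(1-f_M(b))\,\one[p_M\ge t]\le\mu\le z.
\]
From~\eqref{eq:first} and~\eqref{eq:second} we get $\tot s\ge(1-\eta)N-kQ$. As $s(1-z)\le z(1-z)$, it follows that
\[
\tot{sz}\ge\tot s-D\ge(1-\eta)N-kQ-D\ge N/2.
\]
By the Cauchy--Schwarz inequality and $\tot{z^2}\le W$, we have $\tot{s^2}\ge N^2/(4W)$. Finally, since $s\le\mu\le1$,
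\[
1-e^{-\mu-s}(1+s)=(1-e^{-\mu})+e^{-\mu}\int_0^sue^{-u}\,du\ge\rho\mu+\frac{s^2}{2e^2}\ge\rho\mu+\frac{s^2}{15}.
\]
Applying $\tot\cdot$ completes the proof.\qed
\end{proof}

We can now state the algorithm.

\begin{codebox}
\Procname{$\proc{PairedRounding}(I,B,v,(C_i)_{i\in I})$}
\li Compute an optimal solution $x$ of (LP)
\li Cut the typical stars of each item into triples
\li \For each of the basic, heavy, wide and narrow schemes
\li \Do Turn the scheme into a solution using Lemma~\ref{lem:derand}
\End
\li \Return the most profitable of the four solutions
\end{codebox}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that \proc{PairedRounding} finds, in deterministic polynomial time, a solution of the Max-Buying-Limited Problem with profit at least $(\rho+c\,\lambda(C))W$. Its approximation ratio is therefore at most $\frac e{e-1}-\Omega(\lambda(C))$.
\end{theorem}
\begin{proof}
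We show that one of the schemes has value at least $(\rho+2^{-34}/k)W$. This suffices because $k=O(1/\lambda(C))$.

If $H>3W/4$, Lemma~\ref{lem:heavy} gives value at least $\frac34(1-e^{-2})W>(\rho+0.01)W$. If $D+Q\ge\beta\eta W/(4k)=2^{-31}W/k$, Lemma~\ref{lem:basic} gives the claim. So suppose that neither holds. By Lemma~\ref{lem:count}, either $Z\ge\beta W$ or $N\ge\beta W$.

If $Z\ge\beta W$, then, as $2D/\eta\le\beta W/(2k)$, Lemma~\ref{lem:wide} gives value at least $(\rho+\beta/(10k))W$. If $N\ge\beta W$, then $kQ+D\le\beta\eta W/4\le N/4$. Since $\eta=\beta/128$, Lemma~\ref{lem:narrow} gives value at least
\[
\rho W+N\Big(\frac\beta{60}-\frac\beta{128}\Big)\ge\Big(\rho+\frac{\beta^2}{128}\Big)W=(\rho+2^{-29})W.
\]

As for the running time, slicing adds at most $k=O(\log(16m))$ copies of stars per item, and each offer is determined by at most two stars and their slices. So all four schemes can be listed in polynomial time.\qed
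\end{proof}

\section{Lower Bounds for Limited Supply}\label{sec:lower}

All our lower bounds go through the following problem. It is a case of welfare maximization with coverage utilities, as studied by Khot et al.~\cite{KLMM}, with colors in the role of the players.

\begin{definition}
A \emph{coloring instance} consists of a set of items and, for each color $c\in\{0,\dots,k-1\}$, a list of $M$ sets of items, with repetitions allowed. When each item is given a color, a set in list $c$ is \emph{hit} if it contains an item of color $c$, and is \emph{missed} otherwise. We denote by $\val$ the largest fraction of the $kM$ sets that a coloring can hit. The \emph{degree} $\Delta$ is the largest number of sets of one list that share an item.
\end{definition}

We encode colors by geometrically spaced prices, with inversely proportional numbers of bidders. This is a common device in lower bounds for pricing; see, e.g.,~\cite{BK}. Discard the items that lie in no set. For each set in list $c$, create $k^c$ bidders who value the items of that set at $k^{k-1-c}$ and all other items at $0$. Let $C_i$ be the number of bidders with a positive valuation for~$i$.

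The resulting pricing instance has uniform budgets, its supply is in effect unlimited, and $C\le\Delta k^k$. For fixed $k$ it is built in polynomial time. The budgets of the bidders of one set add up to $k^{k-1}$, and all budgets add up to $T=Mk^k$.

\begin{lemma}\label{lem:encode}
The pricing instance satisfies $\val\cdot T\le\opt\le(\val+1/k)\,T$.
\end{lemma}
\begin{proof}
Given a coloring, price the items of color $c$ at $k^{k-1-c}$. The bidders of each set that is hit can then pay their whole budget.

Conversely, take any solution and cancel its sales at price $0$. Lower the prices above $k^{k-1}$ to $k^{k-1}$, and round all other prices up to an element of $\{1,k,\dots,k^{k-1}\}$. Every sale remains feasible and the profit does not decrease. The prices now define a coloring. A bidder of a missed set cannot pay exactly her budget, so she pays at most a $1/k$ fraction of it.\qed
\end{proof}

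The next two lemmas are proved in Appendix~\ref{app:proofs}. The first is a version of the theorem of~\cite{KLMM} with a constant number of colors. The second brings the error down to $O(1/k)$ while keeping the degree under control.

\begin{lemma}\label{lem:lc}
For every integer $q\ge9$ there is a $k\ge q$ such that, for instances with $k$ colors, it is NP-hard to distinguish $\val=1$ from $\val\le\rho+3/q$.
\end{lemma}

\begin{lemma}\label{lem:ug}
There is a constant $a$ such that, for every prime $k\ge23$, it is Unique-Games-hard to distinguish $\val\ge1-3/k$ from $\val\le\rho+4/k$ for instances with $k$ colors and degree at most $k^{ak}$.
\end{lemma}

\begin{theorem}\label{thm:np}
For every $\varepsilon>0$, the Max-Buying Problem has no polynomial-time $(\frac e{e-1}-\varepsilon)$-approximation unless $\mathrm P=\mathrm{NP}$, even with unlimited supply and uniform budgets.
\end{theorem}
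\begin{proof}
By Lemmas~\ref{lem:encode} and~\ref{lem:lc}, for every large $q$ it is NP-hard to distinguish $\opt=T$ from $\opt\le(\rho+4/q)T$.\qed
\end{proof}

\begin{theorem}\label{thm:tight}
There is a constant $c'$ such that, for every sufficiently large $C$, the following hold for instances whose supplies are at most $C$.
\begin{enumerate}
\item[\rm(a)] Some instance has $0<\opt\le(\rho+c'\lambda(C))W$.
\item[\rm(b)] It is Unique-Games-hard to guarantee profit $(\rho+c'\lambda(C))\,\opt$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take $k^3$ items, and let each of the $k$ lists consist of all sets of $k$ items. Then $\Delta\le k^{3k}$, so the supplies are at most $k^{4k}$. For each item~$i$ and color $c$, give weight $1/k$ to the star formed by all bidders of list $c$ who value~$i$ positively. Each bidder lies in exactly $k$ of these stars, and each of them has her budget as its price. Hence $W\ge T$.

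Suppose that a coloring gives color $c$ to a fraction $\varphi_c$ of the items. Among $k$ independent uniform items there is a repetition with probability at most $1/k$. So at least a fraction $(1-\varphi_c)^k-1/k$ of list $c$ is missed. The average of $\varphi_c$ is $1/k$, so convexity and~\eqref{eq:basic} give $\val\le\rho+2/k$. By Lemma~\ref{lem:encode}, $\opt\le(\rho+3/k)W$. The largest $k$ with $k^{4k}\le C$ satisfies $1/k=O(\lambda(C))$.

(b) Let $k$ be the largest prime with $k^{(a+1)k}\le C$. By Bertrand's postulate, $1/k=O(\lambda(C))$. By Lemmas~\ref{lem:encode} and~\ref{lem:ug}, it is Unique-Games-hard to distinguish $\opt\ge(1-3/k)T$ from $\opt\le(\rho+5/k)T$ with supplies at most $C$. The quotient of these two bounds is $\rho+O(1/k)$.\qed
\end{proof}

\section{An Approximation Scheme for Limited Supply with a Price Ladder}\label{sec:ladder}

Building on Aggarwal et al.~\cite{AFMZ}, Fernandes and Schouery~\cite{FS} round the prices to a geometric sequence, group them into blocks, and let each bidder buy once per block. They lose a factor of $2$ because a bidder may buy at almost the same price in two adjacent blocks. We keep their relaxation and their dynamic program, but we separate the blocks by gaps, using the shifting technique of Baker~\cite{Baker} and of Hochbaum and Maass~\cite{HM}. This already yields a PTAS. We then prune the search inside each block to remove $\varepsilon$ from the exponent of $n$.

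Fix an integer $q\ge2$. Let $\alpha=1+1/q$, let $g$ be the least integer with $\alpha^g\ge q$, and let $t=qg=O(q^2\log q)$. We may assume that $V=\max_{i,b}v_{ib}\ge1$. Let $d_j=V/\alpha^j$ for $0\le j\le J$, where $J$ is the least integer with $J\ge g$ and $d_J\le1$.

\begin{definition}
For $s\in\{0,\dots,q-1\}$, the price $d_j$ is \emph{closed} if $\lfloor j/g\rfloor\equiv s\pmod q$, and is \emph{open} otherwise. A \emph{block} is a maximal run of consecutive open prices. The \emph{$s$-Relaxed Problem} differs from the Max-Buying-PL-Limited Problem in two ways: all prices must be open, and each bidder may make one purchase in each block. We denote its optimum by $\opt_s$.
\end{definition}

There is at least one block, since $J\ge g$. Each block has at most $t$ prices, and prices from different blocks differ by a factor of at least $\alpha^g\ge q$.

\begin{lemma}\label{lem:shift}
For some $s$, we have $\opt_s\ge(1-1/q)^2\,\opt$.
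\end{lemma}
\begin{proof}
Take an optimal solution, cancel its sales at price $0$, and move each price to the nearest point of $[1,V]$. As the valuations are integers, every sale remains feasible and no profit is lost. Round each price down to some $d_j$. This keeps at least a fraction $1/\alpha\ge1-1/q$ of the profit.

Each $d_j$ is closed for exactly one $s$. So, for some $s$, the sales at closed prices account for at most a $1/q$ fraction of the profit. Cancel them, and move each closed price to the nearest open price, breaking ties upwards. Every step applies a non-decreasing map to the prices, so the ladder is preserved.\qed
\end{proof}

\begin{lemma}\label{lem:back}
Given a solution of the $s$-Relaxed Problem, keeping only the most expensive purchase of each bidder yields a solution of the Max-Buying-PL-Limited Problem with at least a fraction $1-1/q$ of the profit.
\end{lemma}
\begin{proof}
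A bidder whose most expensive purchase costs $p$ pays in total at most $p(1+q^{-1}+q^{-2}+\cdots)=p/(1-1/q)$.\qed
\end{proof}

Number the blocks $1,\dots,\ell$ from the most to the least expensive. For $0\le a\le a'\le n$, let $P_r(a,a')$ be the maximum profit obtainable from items $a+1,\dots,a'$ with non-increasing prices from block $r$ and at most one purchase per bidder.

\begin{lemma}\label{lem:block}
A solution of this subproblem with profit at least $(1-1/q)P_r(a,a')$ can be found in time $(tq+1)^t$ times a polynomial in $q$ and the input size.
\end{lemma}
\begin{proof}
Let $\pi_1>\dots>\pi_h$ be the prices of the block, where $h\le t$, and let $\pi_{h+1}=0$. Regard a pair $(i,j)$ as a separate product, with $C_i$ copies of item~$i$ priced at $\pi_j$. For a set $X$ of pairs, let $f(X)$ be the maximum profit from selling these products with at most one purchase per bidder. It is computed by a maximum weight matching.

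The sets of copies that can be sold simultaneously are the independent sets of a transversal matroid. By the greedy algorithm, $f(X)=\sum_j(\pi_j-\pi_{j+1})R_j(X)$, where $R_j(X)$ is the rank of the copies in $X$ priced at $\pi_j$ or more. Hence $f$ is monotone and submodular.

Let $X_j(x,y)=\{(i,j):x<i\le y\}$. A non-increasing pricing is given by thresholds $a=\tau_0\le\tau_1\le\dots\le\tau_h=a'$, and its profit is $f(\bigcup_jX_j(\tau_{j-1},\tau_j))$. Let $G=\max_jf(X_j(a,a'))$. Constant pricings are allowed, so $G\le P_r(a,a')$. If $G=0$, nothing can be sold. Otherwise let $u=G/(tq)$, and define
\[
\psi_{j,x}(y)=\lfloor f(X_j(x,y))/u\rfloor\qquad\text{for }a\le x\le y\le a'.
\]
This is a non-decreasing function of $y$ with values in $\{0,\dots,tq\}$. Call $y$ a \emph{breakpoint} of $\psi_{j,x}$ if it is the smallest argument at which its value is attained. The algorithm tries every sequence in which $\sigma_0=a$, $\sigma_h=a'$, and $\sigma_j$ is a breakpoint of $\psi_{j,\sigma_{j-1}}$ for $0<j<h$. There are at most $(tq+1)^t$ such sequences, and it returns the best of the corresponding pricings.

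Let $\tau$ be an optimal sequence. Let $\sigma_0=a$ and $\sigma_h=a'$. For $0<j<h$, let $\sigma_j$ be the breakpoint at which $\psi_{j,\sigma_{j-1}}$ takes the same value as at $\tau_j$. By induction, this is well defined and $\sigma_{j-1}\le\sigma_j\le\tau_j$. For $1\le j\le h$, put
\[
A_j=X_j(\sigma_{j-1},\sigma_j)\qquad\text{and}\qquad A_j'=X_j(\sigma_{j-1},\tau_j).
\]
Then $A_j'$ contains both $A_j$ and $X_j(\tau_{j-1},\tau_j)$, and $f(A_j')-f(A_j)<u$. By monotonicity and submodularity,
\begin{align*}
P_r(a,a')\le f\Big(\bigcup_jA_j'\Big)&\le f\Big(\bigcup_jA_j\Big)+\sum_j\big(f(A_j')-f(A_j)\big)\\
&\le f\Big(\bigcup_jA_j\Big)+\frac Gq.
\end{align*}
The algorithm tries $\sigma$, and $G\le P_r(a,a')$, so the lemma follows.\qed
\end{proof}

\begin{theorem}\label{thm:ladder}
For every $0<\varepsilon\le1/2$, the Max-Buying-PL-Limited Problem has a deterministic $(1+\varepsilon)$-approximation whose running time is $2^{O(\varepsilon^{-2}\log^2(1/\varepsilon))}$ times a fixed polynomial in the input size.
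\end{theorem}
\begin{proof}
Let $q=\lceil8/\varepsilon\rceil$. For each $s$, let $\tilde P_r(a,a')$ be the profit found by Lemma~\ref{lem:block}, and compute
\[
F(a',1)=\tilde P_1(0,a'),\qquad F(a',r)=\max_{0\le a\le a'}\big\{F(a,r-1)+\tilde P_r(a,a')\big\}\quad(r\ge2).
\]
A solution of the $s$-Relaxed Problem splits the items into consecutive, possibly empty, intervals, one per block, and no constraint links the sales in different blocks. So the recurrence yields such a solution with profit $F(n,\ell)\ge(1-1/q)\opt_s$.

Take the best $s$ and apply Lemma~\ref{lem:back}. By Lemma~\ref{lem:shift}, the profit is at least
\[
(1-1/q)^4\,\opt\ge(1-\varepsilon/2)\,\opt\ge\opt/(1+\varepsilon).
\]
We call Lemma~\ref{lem:block} $O(qJn^2)$ times, where $J=O(q\log(qV))$, and we have $(tq+1)^t=2^{O(q^2\log^2q)}$.\qed
\end{proof}

The optimum is an integer not larger than $mV$, and the problem is strongly NP-hard~\cite{BK}. So the dependence on $1/\varepsilon$ cannot be made polynomial unless $\mathrm P=\mathrm{NP}$.

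\section{Final Remarks}\label{sec:final}

Our results answer both questions of~\cite{FS}. Without a price ladder, $e/(e-1)$ is the best constant ratio unless $\mathrm P=\mathrm{NP}$, and one can go below it by a term of order $\log\log C/\log C$. With a price ladder, every ratio above $1$ is attainable. Knowing the order of the prices therefore helps under limited supply just as it does under unlimited supply.

The constants in Theorems~\ref{thm:main} and~\ref{thm:tight} are far apart, and our bounds do not determine the best ratio for small supplies such as $C=2$. We also do not know the best dependence on $\varepsilon$ in Theorem~\ref{thm:ladder}.

\appendix

\section{Omitted Proofs}\label{app:proofs}

A \emph{Label Cover} instance consists of a bipartite multigraph with sides $U$ and $V$, label sets $\Sigma_U$ and $\Sigma_V$, and a map $\pi_f:\Sigma_U\to\Sigma_V$ for each edge $f$. We require all vertices of $V$ to have the same degree. A labeling $\sigma$ \emph{satisfies} an edge $f=uv$ if $\pi_f(\sigma(u))=\sigma(v)$. The \emph{value} of the instance is the largest fraction of the edges that a labeling satisfies. For every $\gamma>0$ there are label sets for which it is NP-hard to distinguish value $1$ from value at most $\gamma$~\cite{ALMSS,Raz,Feige}.

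In a \emph{Unique Game}, $\Sigma_U=\Sigma_V=\Sigma$ and every $\pi_f$ is a bijection. The Unique Games Conjecture~\cite{Khot} says that for every $\gamma\in(0,1/2)$ there is a $\Sigma$ for which it is NP-hard to distinguish value at least $1-\gamma$ from value at most $\gamma$. Our degree requirement does not change the conjecture~\cite{KR}. We call a problem \emph{Unique-Games-hard} if, for some $\gamma$ and every fixed $\Sigma$, this gap problem reduces to it in polynomial time.

\subsubsection*{Proof of Lemma~\ref{lem:lc}.}
We use Feige's partition systems~\cite{Feige}, with a different cyclic shift of the labels for each color. Take a Label Cover instance with $\gamma=q^{-7}$. By duplicating labels we may assume that $\Sigma_U=\mathbb Z_k$ with $k\ge q$. The items are the pairs in $U\times\mathbb Z_k$.

A \emph{test} consists of a vertex $v\in V$, a sequence of edges $f_1=u_1v,\dots,f_q=u_qv$, not necessarily distinct, and a function $y:\Sigma_V\to\{1,\dots,q\}$. There are polynomially many tests. For each test, list $c$ contains the set
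\[
\{(u_j,a):\ 1\le j\le q,\ a\in\mathbb Z_k,\ y(\pi_{f_j}(a+c))=j\}.
\]

Suppose that $\sigma$ satisfies every edge. Give $(u,a)$ the color $\sigma(u)-a$. For $j=y(\sigma(v))$, the item $(u_j,\sigma(u_j)-c)$ has color $c$ and lies in the set above. So $\val=1$.

Now suppose that the value is at most $\gamma$, and fix a coloring. Let $L_c(u)=\{a+c:(u,a)\text{ has color }c\}$. Then $\sum_c|L_c(u)|=k$ for every $u$. Choose a color $c$ and a test uniformly and independently, and let $X=\sum_j|L_c(u_j)|$. We have $\E X=q$, and thus $\Prob(X>q^2)\le1/q$.

Let $K_j=\pi_{f_j}(L_c(u_j))$. For fixed $c$ and $j\ne j'$, let $\theta$ be the probability that $K_j$ meets $K_{j'}$ while $L_c(u_j)$ and $L_c(u_{j'})$ both have size at most $q^2$. Label each $u$ with a random element of $L_c(u)$. Label each $v$ with $\pi_f(a)$, where $f=u'v$ is a random edge at $v$ and $a$ is a fresh random element of $L_c(u')$. Use an arbitrary label when the set is empty. In expectation this satisfies at least a fraction $\theta/q^4$ of the edges, so $\theta\le q^4\gamma$. By a union bound, the probability that $X\le q^2$ and two of the sets $K_j$ meet is at most $q^6\gamma=1/q$.

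So the sets $K_j$ are pairwise disjoint except with probability $2/q$. The set of the test is missed exactly when, for every $j$, the function $y$ avoids the value $j$ on $K_j$. For disjoint sets $K_j$, this has probability at least $(1-1/q)^X$ over the choice of $y$. By convexity, the fraction of missed sets is at least $(1-1/q)^q-2/q$. By~\eqref{eq:basic}, $\val\le\rho+3/q$.\qed

\medskip

The second reduction is a long code test in the style of Austrin and Mossel~\cite{AM}. Viswanathan~\cite{Vis} used a similar test for other allocation problems. We need three known facts.

First, for $g:\F_k^\Sigma\to[0,1]$ with Efron--Stein decomposition $g=\sum_Sg_S$ under the uniform measure, the \emph{degree-$d$ influence} of coordinate $\ell$ is
\[
\Inf_\ell^{\le d}(g)=\sum_{S\ni\ell,\ |S|\le d}\E[g_S^2].
\]
It is a convex function of $g$, it is at most $1$, and its sum over $\ell$ is at most $d$.

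Second, we use the following case of a theorem of Mossel~\cite{Mossel}, in the form stated in~\cite[Sect.~2.3]{AM}.

\begin{theorem}[Mossel]\label{thm:mossel}
Let $\nu$ be a pairwise independent distribution on $\F_k^k$ with uniform marginals and full support. For every $\delta>0$ there are $\tau,d>0$ with the following property. Let $\Sigma$ be a finite set, and draw $x^0,\dots,x^{k-1}\in\F_k^\Sigma$ by choosing $(x^j(\ell))_j$ from $\nu$ independently for each $\ell\in\Sigma$. If $g:\F_k^\Sigma\to[0,1]$ has $\Inf_\ell^{\le d}(g)<\tau$ for all $\ell$, then $|\E\prod_jg(x^j)-(\E g)^k|\le\delta$.
\end{theorem}

Third, there is a constant $r_0$ such that, on any number of vertices, one can construct in polynomial time an $r_0$-regular multigraph whose random walk matrix has all non-trivial eigenvalues in $[-\frac12,\frac12]$; see~\cite[Chaps.~21 and~22]{AB}. Taking the power $\lceil2\log_2k\rceil$ gives degree $r=k^{O(1)}$ and non-trivial eigenvalues in $[-k^{-2},k^{-2}]$. We call these graphs \emph{expanders}.

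\subsubsection*{Proof of Lemma~\ref{lem:ug}.}
Identify the colors with $\F_k$. Let $\nu$ be the following distribution. With probability $1-1/k$, output $(\xi+j\zeta)_{j\in\F_k}$ for independent uniform $\xi,\zeta\in\F_k$; otherwise output a uniform vector. It meets the hypotheses of Theorem~\ref{thm:mossel}, and its output contains every color with probability at least $1-2/k$. Take $\tau$ and $d$ for $\delta=1/k$, and consider a Unique Game with $\gamma=\min\{k^{-2},\tau^2/(4dk)\}$.

We first build a list of $k$-tuples of \emph{points}, where a point is an element of $U\times\F_k^\Sigma$. Choose $v\in V$ uniformly, choose independent uniform edges $f_j=u_jv$ for $j\in\F_k$, and draw $x^0,\dots,x^{k-1}$ as in Theorem~\ref{thm:mossel}. The tuple has entries $w_j=(u_j,\,x^j\circ\pi_{f_j})$. All probabilities have a common denominator of polynomial magnitude. So, with repetitions, this distribution is the uniform distribution on a list of polynomial length.

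Next we bound the degree by expander replacement, as in~\cite{PY}. An \emph{occurrence} is a position in a tuple of the list. The items of our instance are the occurrences. Place an expander on the occurrences of each point. A tuple with occurrences $o_0,\dots,o_{k-1}$ gives rise to $r^k$ sets, obtained by replacing each $o_j$ with one of its $r$ neighbors in all possible ways. Every color uses this same list of sets. Each item lies in at most $r\cdot r^{k-1}=k^{O(k)}$ of them.

Suppose that $\sigma$ satisfies at least a fraction $1-\gamma$ of the edges. Give every occurrence of $(u,x)$ the color $x(\sigma(u))$. If all edges $f_j$ of a tuple are satisfied, then each set that comes from it contains the colors $x^j(\sigma(v))$, $j\in\F_k$. Hence $\val\ge1-k\gamma-2/k\ge1-3/k$.

Now suppose that the value of the game is at most $\gamma$, and fix a coloring. Let $\alpha_o$ be the distribution of colors among the neighbors of an occurrence $o$. Let $\alpha_w$ be the distribution of colors among all occurrences of a point $w$. The fraction of missed sets is the average of $\prod_j(1-\alpha_{o_j}(c))$ over tuples and colors.

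Apply the eigenvalue bound to the indicator vector of each color and add up. This shows that the average of $\|\alpha_o-\alpha_w\|_2^2$ over the occurrences $o$ of $w$ is at most $k^{-4}$. So the average of $\|\alpha_o-\alpha_w\|_1$ is at most $\sqrt k\cdot k^{-2}\le1/k$. For a fixed tuple, replacing every $\alpha_{o_j}$ with $\alpha_{w_j}$ changes the average of the product over colors by at most $\frac1k\sum_j\|\alpha_{o_j}-\alpha_{w_j}\|_1$. Therefore the fraction of missed sets is at least
\begin{equation}\label{eq:missed}
\E_c\,\E_v\,\E_{x^0,\dots,x^{k-1}}\prod_jg_{v,c}(x^j)-\frac1k,
\end{equation}
where $g_{u,c}(x)=1-\alpha_{(u,x)}(c)$, and $g_{v,c}(x)$ is the average of $g_{u,c}(x\circ\pi_f)$ over the edges $f=uv$ at $v$.

Fix $c$. Let $\theta$ be the fraction of vertices $v$ that have a coordinate $\ell_v$ with $\Inf^{\le d}_{\ell_v}(g_{v,c})\ge\tau$. By convexity, at least a fraction $\tau/2$ of the edges $f=uv$ at such a vertex have $\Inf^{\le d}_{\pi_f^{-1}(\ell_v)}(g_{u,c})\ge\tau/2$. Each $g_{u,c}$ has at most $2d/\tau$ coordinates with influence at least $\tau/2$. Label $u$ with a random one of them, if there is any, and label $v$ with $\ell_v$. In expectation this satisfies at least a fraction $\theta\tau^2/(4d)$ of the edges. Hence $\theta\le1/k$.

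Theorem~\ref{thm:mossel} applies to all other vertices $v$. So~\eqref{eq:missed} is at least $\E_c\E_v(\E g_{v,c})^k-3/k$. For every $v$, the average of $\E g_{v,c}$ over $c$ is $1-1/k$. By convexity, the fraction of missed sets is at least $(1-1/k)^k-3/k$. By~\eqref{eq:basic}, $\val\le\rho+4/k$.\qed

\section{Derandomizing}\label{app:derand}

\subsubsection*{Proof of Lemma~\ref{lem:derand}.}
As in~\cite{FS}, we use the method of conditional expectations. For every scheme,
\[
\E\min\Big\{1,\sum_iY_i\Big\}=1-\prod_i\Prob(Y_i=0)-\frac12\sum_i\Prob\big(Y_i=\tfrac12\big)\prod_{j\ne i}\Prob(Y_j=0).
\]
As a function of $t$, this is constant between consecutive prices of the scheme and vanishes above the largest one. So $\Phi$ can be computed exactly in polynomial time. Go through the items in turn, and replace the random offer of each by the offer in its support that maximizes $\Phi$. By independence, $\Phi$ never decreases. We end with one fixed offer $(p_i,y_i)$ for each item.

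Let each bidder $b$ scan the items in non-increasing order of price and take a fractional amount of each item~$i$, as much as possible up to $y_{ib}$, until she holds one unit in total. The amount that she holds at price $t$ or more is $\min\{1,\sum_iY_i(b,t)\}$, and her payment is the integral of this amount over $t$. So the total payment is the final value of $\Phi$.

This fractional allocation uses only feasible pairs, at most one unit per bidder, and at most $C_i$ units of item~$i$. The bipartite matching polytope with integer capacities is integral. Hence a maximum weight matching for the prices $p_i$ earns at least as much.\qed

\end{document}
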